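\documentclass[12pt]{amsart}
\usepackage{amssymb,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\tp}{\mathsf{t}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\tr}{\operatorname{tr}}
\numberwithin{equation}{section}

\title[Proper Maps Between Levels]{Proper Maps Between Levels of Free Spectrahedra}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{32H35, 47L25 (Primary); 32M05, 46L07 (Secondary)}
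\keywords{proper holomorphic map, free spectrahedron, hyper-Reinhardt domain}

\begin{document}

\begin{abstract}
Proper holomorphic maps between equidimensional levels, above the first, of bounded free spectrahedra are biholomorphic. In the hyper-Reinhardt case they are determined explicitly. The maps are not assumed to be free.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Prologue}
McCullough \cite{McC} proved that the free automorphisms of a hyper-Reinhardt free spectrahedron are trivial, except for those explained by a product decomposition. A free automorphism is defined on matrices of every size, it respects direct sums and unitary similarity, and it is invertible. This article shows that the rigidity survives the removal of all three requirements. One matrix size $n\ge 2$ is enough, no algebraic compatibility is needed, and properness can replace invertibility.

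The passage from proper to invertible is valid for every bounded free spectrahedron, with or without circular symmetry. Its proof lifts the action of the unitary group through the map and then examines the tuples of diagonal matrices. We begin with the definitions and the two main theorems, and then compare them with earlier work.

\subsection{Free spectrahedra and their levels}
For $A\in M_d(\C)^g$ and $X\in M_n(\C)^g,$ put
\[
 \Lambda_A(X)=\sum_{j=1}^g A_j\otimes X_j,\qquad
 L_A(X)=I+\Lambda_A(X)+\Lambda_A(X)^*.
\]
The convex domain
\[
 \fP_A[n]=\{X\in M_n(\C)^g: L_A(X)\succ0\}\subseteq \C^{gn^2}
\]
is \emph{level $n$} of the \emph{free spectrahedron} $\fP_A=(\fP_A[n])_n.$ We call $\fP_A$ \emph{bounded} if its levels are bounded. A \emph{free map} is a sequence of holomorphic maps, one for each level, that respects direct sums and unitary similarity. By contrast, the maps below are ordinary holomorphic maps defined on one level. Such a map is \emph{proper} if inverse images of compact sets are compact.

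\begin{theorem}\label{t:proper}
Let $\fP_A$ and $\fP_B$ be bounded free spectrahedra in $g$ and $h$ variables. If $n,m\ge2$ and $gn^2=hm^2,$ then every proper holomorphic map $f:\fP_A[n]\to\fP_B[m]$ is biholomorphic.
\end{theorem}

In particular, the proper holomorphic self-maps of $\fP_A[n]$ are automorphisms for every $n\ge2.$

\subsection{Hyper-Reinhardt free spectrahedra}
Let $C_1,\dots,C_g$ be matrices of norm one, with $C_j$ of size $d_j\times d_{j+1}.$ Let $A_j$ be the $(g+1)\times(g+1)$ block matrix whose only nonzero block is $C_j,$ in position $(j,j+1).$ Following \cite{McC}, the resulting $\fP_A$ is called \emph{hyper-Reinhardt}. The matrix $L_A(X)$ is block tridiagonal, and $\|X_j\|<1$ for $X\in\fP_A[n].$ For each tuple $W=(W_0,\dots,W_g)$ of $n\times n$ unitary matrices,
\[
 X\mapsto W\circ X=(W_0^*X_1W_1,\dots,W_{g-1}^*X_gW_g)
\]
is an automorphism of $\fP_A[n].$ Writing $\tp$ for the transpose, the \emph{flip}
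\[
 X^\flat=(X_g^\tp,\dots,X_1^\tp)
\]
carries $\fP_A[n]$ onto level $n$ of the hyper-Reinhardt free spectrahedron determined by $(C_g^\tp,\dots,C_1^\tp).$

Let $1\le\nu<g.$ We say $\fP_A[n]$ \emph{splits at $\nu$} if it contains $X$ whenever it contains both
\[
 X_L=(X_1,\dots,X_\nu,0,\dots,0)\quad\text{and}\quad X_R=(0,\dots,0,X_{\nu+1},\dots,X_g).
\]
This is the coordinate direct sum condition of \cite{McC}, imposed at one level. The indices at which $\fP_A[n]$ splits cut $\{1,\dots,g\}$ into intervals, the \emph{blocks} of $\fP_A[n].$ The domain $\fP_A[n]$ is the product, over its blocks $J,$ of the hyper-Reinhardt levels determined by $(C_j)_{j\in J}.$ The factor belonging to a block of length one is the unit ball of $M_n(\C).$

\begin{theorem}\label{t:main}
Let $\fP_A$ and $\fP_B$ be hyper-Reinhardt in $g$ and $h$ variables, let $n,m\ge2$ satisfy $gn^2=hm^2,$ and let $f:\fP_A[n]\to\fP_B[m]$ be proper and holomorphic. Then $m=n$ and $h=g.$ Moreover, there is a length preserving bijection $J\mapsto J'$ between the blocks of the two domains such that $f$ is a product of biholomorphisms $f_J$ from the factor for $J$ onto the factor for $J',$ where
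\begin{enumerate}[(i)]
\item if $|J|=1,$ then $f_J$ is an automorphism of the unit ball of $M_n(\C);$
\item if $|J|\ge2,$ then there is a tuple $W$ of unitary matrices such that either $f_J(X)=W\circ X$ or $f_J(X)=W\circ X^\flat.$
\end{enumerate}
\end{theorem}

The case of one block reads as follows.

\begin{corollary}\label{c:main}
Suppose $g,n\ge2$ and $\fP_A$ is hyper-Reinhardt. If $\fP_A[n]$ does not split, then its proper holomorphic self-maps are exactly the maps $W\circ X$ and, when the flip preserves $\fP_A[n],$ the maps $W\circ X^\flat.$
\end{corollary}

The flip does preserve $\fP_A[n]$ when every $C_j$ is the scalar $1.$ The main theorem of \cite{McC} is recovered from Theorem~\ref{t:main} in Subsection~\ref{s:free}.

The restrictions on the levels and dimensions cannot simply be omitted. For $n=m=1,$ the map $z\mapsto z^2$ of the disc violates Theorem~\ref{t:proper}. For $g=2$ and $C_1=C_2=1,$ level one is the Euclidean ball, which does not split and yet is homogeneous. Finally, $X\mapsto (X,X^2/2)$ is a proper map from each level of the free disc into the same level of the free bidisc. We do not treat unbounded free spectrahedra, or the case where exactly one of $n,m$ equals $1.$

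\subsection{Context and prior results}

\subsubsection{Free maps}
The closest earlier result is \cite[Theorem~1.1]{McC}, whose two variable case is due to McCullough and Tuovila \cite{MTu}. Ben Jemaa and McCullough \cite{BM} handle a Reinhardt family that is not hyper-Reinhardt. Bianalytic free maps between generic free spectrahedra, and between spectraballs, are described in \cite{AHKM,HKMV}; see also \cite{MTi}. Helton, Klep and McCullough \cite{HKM} show that proper free maps are injective. These works use the relations that a free map imposes between different levels. No such relations are available here.

\subsubsection{Proper maps}
Alexander \cite{Ale} proved that proper holomorphic self-maps of the ball in $\C^N,$ $N\ge2,$ are automorphisms. For bounded symmetric domains of higher rank, which include the matrix balls, see Tumanov and Henkin \cite{TH} and Tu \cite{Tu}. A level of a free spectrahedron is in general neither smoothly bounded nor homogeneous.

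\subsubsection{Borrowed methods}
The use of a symmetry transverse to the complex tangent space to obtain boundary regularity goes back to Bell \cite{BellC} and Barrett \cite{Bar}. We combine it with Bell's transformation rule \cite{BellK} and the algebraicity theorem of Baouendi and Rothschild \cite{BR}. The proof also uses results of Vigu\'e \cite{Vig}, of Braun, Kaup and Upmeier \cite{BKU,KU}, and of Helton and Vinnikov \cite{HV}. These are stated where they are needed. The symmetries $W\circ X,$ and the idea of testing a map on pairs $X_j,X_{j+1}$ with orthogonal supports, come from \cite{McC,MTu}. Standard facts on semialgebraic sets can be found in \cite{BCR}.

\section{Boundary Preliminaries}\label{s:boundary}

In this section $\Omega=\{z\in\C^N:L(z)\succ0\}$ is a bounded spectrahedron. Here $L(z)=I+\Lambda(z)+\Lambda(z)^*$ and $\Lambda$ is linear. Each level of a bounded free spectrahedron has this form.

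A nonzero complex linear functional $\phi$ \emph{supports} $\Omega$ at $z\in\partial\Omega$ if $\re\phi$ attains its maximum over $\overline\Omega$ at $z.$ An example is $\phi_v=-\langle\Lambda(\cdot)v,v\rangle,$ for $0\ne v\in\ker L(z).$ The space of \emph{flat directions} at $z$ is
\[
 F(z)=\{P\in\C^N:\Lambda(P)v=0=\Lambda(P)^*v\text{ for all }v\in\ker L(z)\}.
\]
It is a proper subspace of $\C^N.$ For small $P\in F(z),$ the matrix $L(z+P)$ is positive semidefinite and has the same kernel as $L(z).$

\begin{lemma}\label{l:rays}
Let $\gamma$ be a holomorphic curve with $\gamma(0)=z\in\partial\Omega,$ and let $k\ge3.$ If $\gamma(s\omega)\in\overline\Omega$ for all small $s>0$ and all $k$-th roots of unity $\omega,$ then $\gamma'(0)\in F(z).$
\end{lemma}

\begin{proof}
Fix $v\in\ker L(z).$ The function $u(t)=\langle L(\gamma(t))v,v\rangle$ has the form $\re(at+bt^2)+O(|t|^3).$ Since $\sum\omega=\sum\omega^2=0,$ we have $\sum_\omega u(s\omega)=O(s^3).$ Each summand is nonnegative, so each is $O(s^3).$ Positivity of $L(\gamma(s\omega))$ now gives $\|L(\gamma(s\omega))v\|^2=O(s^3).$ With $P=\gamma'(0),$ it follows that $\omega\Lambda(P)v+\overline\omega\Lambda(P)^*v=0$ for each $\omega.$ Hence both vectors vanish.
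\end{proof}

We write $\partial_QP$ for the derivative of a $\C^N$-valued function $P$ in the direction $Q.$

\begin{lemma}\label{l:derivative}
Let $Y$ be a locally closed complex submanifold of $\C^N,$ and let $\Gamma\subseteq\partial\Omega$ be a real analytic real hypersurface of $Y.$ Suppose $P$ is a holomorphic vector field on $Y$ that is complex tangent to $\Gamma.$
\begin{enumerate}[(i)]
\item $P(z)\in F(z)$ for all $z\in\Gamma.$
\item If the rank of $L$ is constant on $\Gamma,$ then $\phi(\partial_QP(z))=0$ whenever $z\in\Gamma,$ $Q\in T_zY$ and $\phi$ supports $\Omega$ at $z.$
\end{enumerate}
\end{lemma}

\begin{proof}
The complex integral curves of $P$ through points of $\Gamma$ remain in $\Gamma,$ so (i) follows from Lemma~\ref{l:rays}.

For (ii), let $z(s)$ be a smooth curve in $\Gamma$ with $z(0)=z.$ By (i) and the rank assumption, there is an $\epsilon>0$ such that $z(s)+tP(z(s))\in\overline\Omega$ for small real $s$ and complex $|t|\le\epsilon.$ Therefore
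\[
 \epsilon\,|\phi(P(z(s)))|\le\re\phi(z-z(s))=O(s^2).
\]
The last estimate holds because $\re\phi(z(s))$ has a maximum at $s=0.$ This proves (ii) for $Q\in T_z\Gamma,$ and such vectors span $T_zY$ over $\C.$
\end{proof}

The rank assumption in (ii) can always be arranged by shrinking $\Gamma.$

A \emph{wall} of $\Omega$ is a connected real analytic real hypersurface $M$ of $\C^N$ that lies in $\partial\Omega.$ Walls are relatively open in $\partial\Omega,$ and their union is dense because $\partial\Omega$ is semialgebraic. At $z\in M,$ the complex tangent space $T^c_zM$ is the kernel of any supporting functional. Put
\[
 K(M)=\bigcap_{z\in M}T^c_zM.
\]
By analyticity, shrinking $M$ does not change $K(M).$ The bounded set $\overline\Omega$ is the intersection of the closed half spaces tangent to its walls, so
\begin{equation}\label{e:K0}
 \bigcap_M K(M)=\{0\}.
\end{equation}

\begin{lemma}\label{l:cylinder}
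A holomorphic vector field on a connected open set that is complex tangent to a nonempty open part of a wall $M$ takes all of its values in $K(M).$
\end{lemma}

\begin{proof}
Call the field $P,$ and shrink $M$ so that $P$ is complex tangent to $M$ and $L$ has constant rank on $M.$ By Lemma~\ref{l:derivative}(ii) with $Y$ open in $\C^N,$ each partial derivative of $P$ is again complex tangent to $M.$ By induction, all Taylor coefficients of $P$ at $z\in M$ lie in $T^c_zM.$ Hence so do all values of $P,$ for every $z\in M.$
\end{proof}

The next two lemmas use the matrix structure. Commutators $[T,X]$ of a matrix with a tuple are taken entry by entry.

\begin{lemma}\label{l:K}
Let $\Omega=\fP_A[n]$ with $n\ge2,$ and let $M$ be a wall. Then $K(M)=K_0\otimes M_n(\C)$ for a proper subspace $K_0$ of $\C^g.$ Moreover, $[S,z]\notin T^c_zM$ for some $z\in M$ and some skew-hermitian $S.$
\end{lemma}

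\begin{proof}
For unitary $U$ near $I,$ the walls $UMU^*$ and $M$ overlap. Thus $K(M)$ is invariant under unitary similarity, and so it has the form $K_0\otimes I+K_1\otimes\mathfrak{sl}_n.$ If $e$ lies in $K_0$ or in $K_1,$ then $e\otimes T\in K(M)$ for some invertible $T.$ By Lemma~\ref{l:derivative}(i), $(\Lambda_A(e)\otimes T)v=0$ for $z\in M$ and $v\in\ker L_A(z).$ The same then holds with any matrix in place of $T.$ Hence each $\phi_v$ annihilates $e\otimes M_n(\C),$ and $K_0=K_1.$ This subspace is proper since $K(M)\ne\C^N.$

If the last assertion failed, Lemma~\ref{l:cylinder} would put all commutators $[S,X]$ in $K(M).$ That would force $K_1=\C^g.$
\end{proof}

\begin{lemma}\label{l:thin}
Let $\fP_B$ be a bounded free spectrahedron in $h$ variables and let $m\ge2.$ Some nonzero holomorphic polynomial vanishes on
\[
 \Sigma=\{X\in\partial\fP_B[m]:[T,X]\in F(X)\text{ for all }T\in M_m(\C)\}.
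\]
\end{lemma}

\begin{proof}
Let $X\in\Sigma.$ Write $X_j=y_jI+Z_j$ with $\tr Z_j=0.$ The hypothesis, applied to $T$ and $T^*,$ shows that $[I\otimes T,L_B(X)]$ annihilates $\ker L_B(X).$ So this kernel is invariant under each $I\otimes T,$ and it equals $\cN\otimes\C^m$ for some subspace $\cN.$ For $v\in\cN$ and all $T,$
\[
 \sum B_jv\otimes[T,Z_j]=0=\sum B_j^*v\otimes[T,Z_j]^*.
\]
A central matrix of trace zero vanishes, so $\sum B_jv\otimes Z_j=0=\sum B_j^*v\otimes Z_j^*.$ It follows that $\cN\subseteq\ker L_B(y).$ The reverse inclusion holds because $L_B(y)$ is the normalized partial trace of $L_B(X)\succeq0.$ Thus $y\in\partial\fP_B[1]$ and
\begin{equation}\label{e:plane}
 X\in y\otimes I+F(y)\otimes M_m(\C).
\end{equation}

Fix $r<h,$ and consider those $y\in\partial\fP_B[1]$ with $\dim F(y)=r.$ The semialgebraic map $y\mapsto y+F(y),$ into the Grassmannian of affine $r$-planes, is constant on a neighborhood of $y$ in $y+F(y).$ Its image therefore has real dimension at most $2h-1-2r.$ So the image lies in a complex algebraic set of at most that complex dimension. The space in \eqref{e:plane} depends only on the plane $y+F(y).$ Hence these spaces lie in an algebraic set of dimension at most
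\[
 2(h-r)-1+rm^2<hm^2.
\]
There are only finitely many $r.$
\end{proof}

\section{Continuation Across the Boundary}\label{s:continue}

From now through Section~\ref{s:proof1}, $\Omega=\fP_A[n]$ and $\Omega'=\fP_B[m]$ are as in Theorem~\ref{t:proper}, $N$ is their common dimension, and $f:\Omega\to\Omega'$ is proper and holomorphic. Thus $f$ is a finite, open, surjective branched covering. Its Jacobian determinant is denoted $Jf.$ For $T\in M_m(\C),$ let
\[
 \eta_T(X)=[T,X],\qquad \xi_T=(df)^{-1}(\eta_T\circ f).
\]
The vector field $\eta_T$ has flow $X\mapsto e^{tT}Xe^{-tT}.$ Its pullback $\xi_T$ is meromorphic on $\Omega.$ The goal of this section is the following proposition.

\begin{proposition}\label{p:algebraic}
The coordinates of $f$ are algebraic functions.
\end{proposition}

We first continue the fields $\xi_T,$ and then $f$ itself.

\begin{lemma}\label{l:fields}
Each wall $M$ of $\Omega$ contains a point across which all the $\xi_T$ extend holomorphically.
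\end{lemma}

\begin{proof}
Let $\kappa$ and $\kappa'$ be the Bergman kernels of $\Omega$ and $\Omega'.$ Choose $z_0\in M$ and $S$ as in Lemma~\ref{l:K}, and let $\alpha_t(z)=e^{tS}ze^{-tS}.$ For real $t$ this is a linear automorphism of $\Omega$ with determinant one. So $[S,z_0]$ is tangent to $M.$ It is not complex tangent, so after a change of sign we may assume $i[S,z_0]$ points into $\Omega.$

The function $t\mapsto\kappa(\alpha_tz,\alpha_{\bar t}w)$ is holomorphic where defined and constant for real $t.$ Hence, given a compact subset of $\Omega,$ there is an $s>0$ such that
\[
 \kappa(z,w)=\kappa(\alpha_{is}z,\alpha_{-is}w)
\]
for $w$ in that set and $z\in\Omega$ near $z_0.$ The right side is defined for all $z$ near $z_0.$ Thus $\kappa(\cdot,w)$ and its derivatives in $\overline w$ extend across $z_0.$

If $w$ is a regular value of $f$ and the $\psi_l$ are the local inverses of $f$ near $w,$ then Bell's transformation rule \cite{BellK} says
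\[
 Jf(z)\,\kappa'(f(z),w)=\sum_l\kappa(z,\psi_l(w))\,\overline{J\psi_l(w)}.
\]
So, with $k_w=\kappa'(\cdot,w),$ the function $Jf\cdot(k_w\circ f)$ extends across $z_0.$ For skew-hermitian $T,$ invariance of $\kappa'$ shows that $\eta_Tk_w$ is the derivative at $t=0$ of $k_{e^{-tT}we^{tT}}.$ Therefore $Jf\cdot((\eta_Tk_w)\circ f)$ extends as well.

The functions $k_w,$ for $w$ regular, span a dense subspace of the Bergman space of $\Omega',$ and that space contains the polynomials. Hence there are regular values $w_0,\dots,w_N$ for which $\Psi=(k_{w_1}/k_{w_0},\dots,k_{w_N}/k_{w_0})$ is a local biholomorphism at $0.$ Both $\Psi\circ f$ and $(\eta_T\Psi)\circ f$ extend meromorphically across $z_0.$ Consequently so does
\[
 \xi_T=\big(d(\Psi\circ f)\big)^{-1}\big((\eta_T\Psi)\circ f\big).
\]
Let $T$ run through a skew-hermitian basis of $M_m(\C),$ and choose a point of $M$ near $z_0$ outside the finitely many polar hypersurfaces.
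\end{proof}

\begin{lemma}\label{l:extend}
Each wall $M$ of $\Omega$ contains a point across which $f$ extends holomorphically.
\end{lemma}

\begin{proof}
Shrink $M$ so that all the $\xi_T$ are holomorphic near it. As long as an integral curve stays in $\Omega,$
\begin{equation}\label{e:flow}
 f(\exp(t\xi_T)z)=e^{tT}f(z)e^{-tT}.
\end{equation}
Suppose some $\xi_T$ is not complex tangent to $M$ at some $z_0.$ After multiplying $T$ by a scalar, $\xi_T(z_0)$ points into $\Omega.$ For small fixed $s>0,$ the map $z\mapsto e^{-sT}f(\exp(s\xi_T)z)e^{sT}$ then extends $f$ across $z_0.$

Suppose instead that every $\xi_T$ is complex tangent to $M.$ For small complex $t,$ the maps $\exp(t\xi_T)$ then locally preserve each side of $M.$ Let $X$ be a cluster value of $f$ at a point of $M.$ Properness gives $X\in\partial\Omega',$ and \eqref{e:flow} gives $e^{tT}Xe^{-tT}\in\overline{\Omega'}$ for small complex $t.$ By Lemma~\ref{l:rays}, $X\in\Sigma.$ Thus, if $p$ is the polynomial from Lemma~\ref{l:thin}, then $p\circ f$ tends to $0$ at each point of $M.$ By Rad\'o's theorem $p\circ f=0.$ This is impossible, since $f$ is open.
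\end{proof}

A real hypersurface is \emph{holomorphically nondegenerate} if no nonzero germ of a holomorphic vector field is complex tangent to it. The theorem of Baouendi and Rothschild \cite{BR} states that a local biholomorphism of $\C^r,$ $r\ge2,$ that carries a holomorphically nondegenerate real algebraic hypersurface into a real algebraic hypersurface is algebraic.

\begin{proof}[Proof of Proposition~\ref{p:algebraic}]
Fix a wall $M$ of $\Omega.$ By Lemma~\ref{l:extend}, after shrinking $M$ we may assume that $f$ extends biholomorphically to a neighborhood of $M.$ By properness, $M'=f(M)$ is a wall of $\Omega'.$ Shrinking again, both are nonsingular real algebraic hypersurfaces.

Apply Lemma~\ref{l:cylinder} to the images under $f$ and $f^{-1}$ of constant vector fields. It gives $df(z)K(M)=K(M')$ for all $z$ near $M.$ So $f$ induces a local biholomorphism
\[
 \varphi:\C^N/K(M)\to\C^N/K(M').
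\]
Locally, $M$ and $M'$ are the inverse images of real algebraic hypersurfaces in these quotients, and $\varphi$ maps the first to the second. Both hypersurfaces are holomorphically nondegenerate by Lemma~\ref{l:cylinder}. The quotients have dimension at least $n^2$ by Lemma~\ref{l:K}. Hence $\varphi^{-1}$ is algebraic.

Consequently, each linear functional that vanishes on $K(M)$ is algebraic over the field $\C(f_1,\dots,f_N)$ generated by the coordinates of $f.$ By \eqref{e:K0}, these functionals span the dual of $\C^N$ as $M$ varies. Thus $\C(z_1,\dots,z_N,f_1,\dots,f_N)$ has transcendence degree $N,$ as required.
\end{proof}

\subsection{An algebraic model}\label{s:model}
We record Proposition~\ref{p:algebraic} in a convenient form, using a construction of Artin and Mazur \cite{AM}. Let $\cX$ be the normalization of the Zariski closure of the graph of $f.$ It is an irreducible affine variety of dimension $N,$ with two regular maps to $\C^N.$ Call the first $\pi.$

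The graph lifts to a holomorphic section of $\pi$ over $\Omega.$ The image of this section is a connected component of $\pi^{-1}(\Omega),$ so it is open and semialgebraic, and we identify it with $\Omega.$ It is relatively compact in $\cX,$ because the graph is bounded and normalization is a finite map. The second regular map restricts to $f$ on $\Omega,$ and we call it $f$ too.

Suppose $x\in\cX$ is a boundary point of $\Omega$ at which $\cX$ is smooth and $\pi$ is a local biholomorphism. Since $\Omega$ meets each Euclidean ball in a connected set, $f\circ\pi^{-1}$ is then a holomorphic extension of $f$ across $\pi(x)\in\partial\Omega.$ Near such a point we use $\pi$ as a chart without comment.

\section{Lifting the Unitary Group}\label{s:lift}

The group $G=SU(m)$ acts on $\Omega'$ by similarity. This section shows that the action lifts.

\begin{proposition}\label{p:lift}
The group $G$ acts on $\Omega$ by automorphisms in such a way that $f$ is equivariant.
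\end{proposition}

The main point is the following lemma.

\begin{lemma}\label{l:nopoles}
If $T$ is skew-hermitian, then $\xi_T$ is holomorphic on $\Omega.$
\end{lemma}

\begin{proof}
Suppose not. Then $\xi_T$ has a pole along an irreducible component $V$ of $\{Jf=0\}.$ Let $\cV$ be the Zariski closure of $V$ in $\cX.$ At a generic point of $\cV,$ the variety $\cX$ is smooth, $\pi$ is a local biholomorphism, $\cV$ is smooth and coincides with the critical set, and $f|_\cV$ is an immersion. Near such a point there are coordinates in which
\begin{equation}\label{e:normal}
 f(z_1,z')=(z_1^k,z'),\qquad \cV=\{z_1=0\},\qquad k\ge2.
\end{equation}
If $\eta_T$ were tangent to $f(\cV),$ then \eqref{e:normal} would show that $\xi_T$ has no pole along $V.$ So $\eta_T$ is generically transverse to $f(\cV).$

Choose a regular function $e$ on $\cX,$ not identically zero on $\cV,$ such that all of these generic properties hold on the connected manifold $\cV^\circ=\cV\setminus\{e=0\}.$ The kernel of $df$ defines a holomorphic field of lines $\ell(x)\subseteq\C^N$ on $\cV^\circ,$ transverse to $\cV^\circ.$ Let $\Gamma$ be the boundary of $\cV^\circ\cap\Omega$ in $\cV^\circ.$

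\smallskip
\emph{Step 1: $\ell(z_0)\subseteq F(z_0)$ for each $z_0\in\Gamma.$}
Use the coordinates \eqref{e:normal} near $z_0.$ For $z\in\cV$ near $z_0,$ the first coordinate of $e^{tT}f(z)e^{-tT}$ is $t\,c(z,t),$ where $c$ is holomorphic and does not vanish. Taking a $k$-th root of $c$ produces holomorphic curves $\gamma_z,$ depending continuously on $z,$ with
\[
 \gamma_z(0)=z,\qquad 0\ne\gamma_z'(0)\in\ell(z),\qquad f(\gamma_z(\tau))=e^{\tau^kT}f(z)e^{-\tau^kT}.
\]
If $z\in\Omega$ and $\tau^k$ is real, then $f(\gamma_z(\tau))\in\Omega'.$ By properness, $\gamma_z$ stays in $\Omega$ along these $2k$ rays. Let $z$ tend to $z_0$ and apply Lemma~\ref{l:rays}, noting that $2k\ge4.$

\smallskip
\emph{Step 2: the lines $\ell$ lie in a fixed subspace.}
No neighborhood in $\cV^\circ$ of a point of $\Gamma$ lies in $\overline\Omega.$ Otherwise the maximum principle, applied to a supporting functional, would place a smaller neighborhood in $\partial\Omega.$ Thus the semialgebraic set $\Gamma$ locally separates $\cV^\circ,$ and so it has real codimension one at each of its points. Hence there is a dense subset $\Gamma_0$ of $\Gamma$ near each point of which $\Gamma$ is a real analytic hypersurface of $\cV^\circ$ and $L_A$ has constant rank on $\Gamma.$

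Fix $z_0\in\Gamma_0$ and a nonvanishing holomorphic section $P$ of $\ell$ near $z_0.$ By transversality, $(z,t)\mapsto z+tP(z)$ is a local biholomorphism from $\cV^\circ\times\C$ to $\C^N$ at $(z_0,0).$ By Step~1 and the constant rank, it carries a neighborhood of $(z_0,0)$ in $\Gamma\times\C$ onto a wall $M_{z_0}$ through $z_0.$ The field $\partial/\partial t$ is complex tangent to this wall. Lemma~\ref{l:cylinder} gives $\ell(z)\subseteq K(M_{z_0})$ for $z$ near $z_0,$ and hence for all $z\in\cV^\circ.$

Let $K$ be the intersection of the spaces $K(M_{z_0})$ over $z_0\in\Gamma_0,$ with $K=\C^N$ if $\Gamma$ is empty. Then $K\ne\{0\}.$ By Lemma~\ref{l:K}, $K$ has the form $K_0\otimes M_n(\C).$ Therefore $\dim K\ge4.$

\smallskip
\emph{Step 3: the maximum principle.}
A supporting functional at $z_0\in\Gamma_0$ vanishes on $K,$ so $\pi(z_0)\notin\Omega+K.$ Since $\Omega+K$ is open, it is disjoint from all of $\pi(\Gamma).$ Choose $b\in V$ with $e(b)\ne0,$ and let
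\[
 Z=\cV\cap\Omega\cap(b+K).
\]
This analytic subset of $\Omega$ has dimension at least $\dim K-1>0$ at each of its points, and it is relatively compact in $\cX.$ A limit point of $Z$ outside $\Omega$ cannot lie in $\Gamma,$ so $e$ vanishes there. The maximum principle gives $e=0$ on $Z,$ contradicting $e(b)\ne0.$
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:lift}]
For $T\in\mathfrak{su}(m),$ the field $\xi_T$ is holomorphic by Lemma~\ref{l:nopoles}. By \eqref{e:flow}, its real integral curve through $z$ stays in the compact set $f^{-1}(G\cdot f(z)).$ So $\xi_T$ is complete. The $\xi_T$ satisfy the same bracket relations as the $\eta_T,$ and $G$ is simply connected. By Palais' theorem \cite{Pal} they generate an action of $G,$ and \eqref{e:flow} gives equivariance.
\end{proof}

\section{Proof of Theorem~\ref{t:proper}}\label{s:proof1}

Let $H\subseteq G$ be the diagonal torus and let $D=\fP_B[1].$ The fixed points of $H$ in $\Omega'$ are the diagonal tuples, and they form a copy of $D^m.$ The fixed points of $G$ are the scalar tuples, and they form a copy of $D.$ Let $Y$ and $Y_0$ be the inverse images of these two sets under $f.$ The fibers of $f$ are finite and the groups are connected, so $Y$ and $Y_0$ are the fixed point sets of $H$ and $G$ in $\Omega.$ They are therefore complex submanifolds. Their dimensions are $hm$ and $h,$ because $f$ is finite and open.

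Vigu\'e's theorem \cite{Vig} says that the fixed point set of a holomorphic self-map of a bounded convex domain is, if nonempty, a holomorphic retract. In particular it is connected. Applied to a topological generator of $H,$ this theorem gives a retraction $R:\Omega\to Y.$ Let $c\in G$ be a scalar multiple of a cyclic permutation matrix. Then $c$ preserves $Y,$ and $Y_0$ is the fixed point set of $c\circ R.$ Hence both $Y$ and $Y_0$ are connected.

\subsection{The derivative at a fixed point}

\begin{lemma}\label{l:weights}
Let $a\in Y_0.$ Then $df(a)$ maps the sum of the nonzero weight spaces of $H$ in $T_a\Omega$ bijectively onto the tuples with zero diagonal. Moreover, $df(a)T_aY$ contains each $(w_1,\dots,w_m)\in(\C^h)^m$ with $\sum w_i=0.$
\end{lemma}

\begin{proof}
Choose coordinates near $a$ in which $G$ acts linearly on $U=T_a\Omega,$ and expand $f-f(a)=\sum_{r\ge1}\varphi_r$ in homogeneous polynomials. Each $\varphi_r$ is equivariant. Let $u\ne0$ have weight $\mu\ne0.$ Since $f$ is finite, $\varphi_r(u)\ne0$ for some $r.$ Then $r\mu$ is a nonzero weight of $M_m(\C)^h,$ that is, a root.

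For $m\ge3,$ roots are indivisible in the weight lattice, so $r=1.$ For $m=2,$ the conclusion so far shows that the irreducible summands of $U$ have dimension at most three. The fixed spaces of $G$ and $H$ in $U$ have dimensions $h$ and $2h.$ So there are $h$ summands of dimension one and $h$ of dimension three. These exhaust $\dim U=4h.$ Hence $\mu$ is a root, and again $r=1.$

Thus $df(a)$ is injective on each nonzero weight space, and the first assertion follows by counting dimensions. The range of $df(a)$ is $G$-invariant, so it contains all tuples of trace zero matrices. Taking $H$-fixed vectors gives the second assertion.
\end{proof}

Let $Y^\circ=\{z\in Y:Jf(z)\ne0\}.$ At $z\in Y,$ the map $df(z)$ is the direct sum of $d(f|_Y)(z)$ and a map between the sums of the nonzero weight spaces. The first is generically invertible because $f|_Y$ is finite. The second is generically invertible by Lemma~\ref{l:weights}. So $Y^\circ$ is the complement in $Y$ of a proper analytic subset, and it is connected.

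\subsection{A connection on $Y$}
For $z\in Y,$ let $\Pi_z:\C^N\to T_zY$ be the average of the derivatives at $z$ of the elements of $H.$ This is a projection that depends holomorphically on $z.$ Hence
\[
 \nabla_QP=\Pi\,\partial_QP
\]
defines a holomorphic connection on all of $Y.$ Let $y_i:\Omega\to D$ denote the tuple of $(i,i)$ entries of $f.$ By equivariance, $dy_i\circ\Pi=dy_i$ along $Y.$

\begin{lemma}\label{l:parallel}
For each $i,$ the subbundle $\ker dy_i$ of $TY^\circ$ is parallel for $\nabla.$
\end{lemma}

\begin{proof}
Fix a wall $M'$ of $D,$ and let $\cD=\{P\in TY^\circ:dy_i(P)\in K(M')\}.$ By \eqref{e:K0}, it suffices to show that $\cD$ is parallel. By the identity theorem, it is enough to do so on one nonempty open subset of $Y^\circ.$

The set $\widehat M=\{w:w_i\in M',\ w_l\in D\text{ for }l\ne i\}$ is a wall of the spectrahedron $D^m,$ and $K(\widehat M)=\{w:w_i\in K(M')\}.$ The Zariski closure of $Y$ in $\cX$ is irreducible of dimension $hm.$ Its points at which $\cX$ is singular, or at which $\pi$ or $f$ is not a local biholomorphism of $\cX,$ form a proper algebraic subset. The image of this subset under $f$ does not contain $\widehat M.$ Choose a point of $\widehat M$ outside the image, and approach it from within $D^m=f(Y).$ A subsequence of preimages converges in $\cX.$

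By Subsection~\ref{s:model}, we obtain a point $z_0\in\partial\Omega\cap\overline Y$ with $f(z_0)\in\widehat M,$ and a neighborhood $O$ of $z_0$ to which $f$ extends biholomorphically. Take $f(O)$ to be a ball. By properness, $f(\Omega\cap O)$ is open and closed in the connected set $\Omega'\cap f(O),$ so the two sets are equal.

Let $Y^+\subseteq O$ be the inverse image of the space of diagonal tuples. The bundle $\cD$ and the connection $\nabla$ extend to $Y^+,$ the latter by the formulas $dy_l(\nabla_QP)=dy_l(\partial_QP).$ The set $\Gamma=Y^+\cap f^{-1}(\widehat M)$ is a real hypersurface of $Y^+$ and lies in $\partial\Omega.$ Shrink it so that $L_A$ has constant rank on it.

Let $P$ be a holomorphic section of $\cD$ and $Q$ a holomorphic vector field on $Y^+.$ Then $P$ is complex tangent to $\Gamma.$ Let $z\in\Gamma,$ and let $\phi$ support $D$ at $y_i(z).$ The function $\re\phi\circ y_i$ attains its maximum over $\overline\Omega\cap O$ at $z.$ By convexity, $\phi\circ dy_i(z)$ supports $\Omega$ at $z.$ Lemma~\ref{l:derivative}(ii) gives
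\[
 \phi(dy_i(\nabla_QP))=\phi(dy_i(\partial_QP))=0\quad\text{at }z.
\]
So the image of $\nabla_QP$ under $f$ is a holomorphic vector field that is complex tangent to an open part of $\widehat M.$ By Lemma~\ref{l:cylinder}, applied to $D^m,$ it takes values in $K(\widehat M).$ That is, $\nabla_QP$ is a section of $\cD.$
\end{proof}

\subsection{Conclusion}
Let $\cE_i=\bigcap_{l\ne i}\ker dy_l\subseteq TY^\circ.$ These subbundles are parallel by Lemma~\ref{l:parallel}. Their direct sum is $TY^\circ,$ and $df$ maps $\cE_i$ into the $i$-th factor of $(\C^h)^m.$

Fix $a\in Y_0$ and a smooth path in $Y$ that ends at $a$ and otherwise lies in $Y^\circ.$ The connection is regular at $a,$ so parallel transport gives a decomposition $T_aY=\bigoplus\cE_i(a).$ By continuity, $df(a)$ maps $\cE_i(a)$ into the $i$-th factor. Hence
\[
 df(a)T_aY=R_1\oplus\cdots\oplus R_m
\]
for subspaces $R_i$ of $\C^h.$ By Lemma~\ref{l:weights} this space contains every $(w_1,\dots,w_m)$ with sum zero. Since $m\ge2,$ each $R_i$ is all of $\C^h.$ Together with the first part of Lemma~\ref{l:weights}, this shows that $df(a)$ is invertible.

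It follows that $f:Y_0\to D$ is a proper local biholomorphism, and hence a covering. Since $Y_0$ is connected and $D$ is convex, it is a bijection. Thus $0$ is a regular value of $f$ with exactly one preimage. So $f$ has degree one and is biholomorphic. \qed

\section{The Linear Symmetries}\label{s:linear}

For the rest of the paper, $\Omega=\fP_A[n]$ is hyper-Reinhardt and $n\ge2.$ Let $V_j$ be the $j$-th coordinate copy of $M_n(\C),$ so that $\Omega\cap V_j$ is the matrix unit ball. Let $\fl_j$ and $\fr_j$ be the copies of $\mathfrak{su}(n)$ that act on $V_j$ by left and right multiplication, and as zero on the other coordinates. Let $\fs_\nu\subseteq\fr_\nu\oplus\fl_{\nu+1}$ consist of the maps
\[
 (X_\nu,X_{\nu+1})\mapsto(X_\nu S,-SX_{\nu+1}),\qquad S\in\mathfrak{su}(n).
\]
Finally, let $\fa$ be the Lie algebra of the compact group of linear automorphisms of $\Omega.$ This section computes $\fa.$

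\begin{proposition}\label{p:algebra}
The algebra $\fa$ is the direct sum of the coordinate rotations $i\R^g,$ the ideals $\fl_1$ and $\fr_g,$ the ideals $\fr_\nu$ and $\fl_{\nu+1}$ for each $\nu$ at which $\Omega$ splits, and the ideals $\fs_\nu$ for the remaining $\nu.$
\end{proposition}

The proof takes three lemmas.

\begin{lemma}\label{l:test}
Let $j<k$ and let $u,v\in\C^n$ be unit vectors. Suppose $X_k=uv^*,$ $\|X_j\|\le1,$ $X_ju=0,$ and the other entries of $X$ vanish. If $\zeta$ is a polynomial vector field that is complete on $\Omega,$ then $\re u^*\zeta(X)_kv=0.$
\end{lemma}

\begin{proof}
We have $X\in\overline\Omega.$ This is clear if $k>j+1.$ If $k=j+1,$ then by a Schur complement it amounts to
\[
 C_j^*C_j\otimes X_j^*X_j+C_kC_k^*\otimes X_kX_k^*\preceq I,
\]
which holds because the summands are contractions with orthogonal ranges. The functional $Z\mapsto u^*Z_kv$ supports $\Omega$ at $X.$ The real integral curve of $\zeta$ through $X$ stays in $\overline\Omega$ for small positive and negative times, and the lemma follows.
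\end{proof}

\begin{lemma}\label{l:diagonal}
Each $\zeta\in\fa$ leaves each $V_j$ invariant.
\end{lemma}

\begin{proof}
Let $\zeta_{kj}:V_j\to V_k$ be the blocks of $\zeta,$ and fix $j<k.$ Conjugating by the coordinate rotations and taking Fourier coefficients shows that $\lambda\zeta_{kj}+\overline\lambda\zeta_{jk}\in\fa$ for all $\lambda\in\C.$ By Lemma~\ref{l:test}, $u^*\zeta_{kj}(ab^*)v=0$ whenever $u\perp b.$ Thus, for fixed $a$ and $v,$ the conjugate linear map $b\mapsto\zeta_{kj}(ab^*)v$ sends each vector to a multiple of itself. As $n\ge2,$ additivity forces the multiple to be constant, and conjugate linearity then forces it to be zero. So $\zeta_{kj}=0.$ Now $\zeta_{jk}$ is a nilpotent map that generates a bounded group, so it vanishes too.
\end{proof}

\begin{lemma}\label{l:split}
The inclusion $\fr_\nu\subseteq\fa$ holds if and only if $\Omega$ splits at $\nu.$
\end{lemma}

\begin{proof}
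If $\Omega$ splits at $\nu,$ apply the symmetries $W\circ X$ in the left factor alone.

Conversely, suppose $\fr_\nu\subseteq\fa.$ Since $\fs_\nu\subseteq\fa,$ also $\fl_{\nu+1}\subseteq\fa.$ Suppose $\Omega$ does not split at $\nu.$ Then $\Omega$ is a proper subset of the domain $\{X:X_L,X_R\in\Omega\},$ so that domain contains a wall $M$ of $\Omega.$ Let $p$ be the irreducible real polynomial factor of $\det L_A$ that vanishes on $M,$ normalized by $p(0)=1.$ It has no zeros in $\Omega.$ So it is enough to reach the contradiction
\begin{equation}\label{e:factor}
 p(X)=p(X_L)\,p(X_R).
\end{equation}
A linear automorphism close to the identity carries $M$ to a wall that overlaps $M,$ and hence it preserves $p.$ Therefore $p$ is invariant under coordinate rotations, under $X_\nu\mapsto X_\nu U,$ and under $X_{\nu+1}\mapsto UX_{\nu+1},$ for unitary $U.$

Let $X(s,t)$ be the result of multiplying $X_\nu$ by $\sqrt s$ and $X_{\nu+1}$ by $\sqrt t,$ and assume $X(0,0)\in\Omega.$ By rotation invariance, $q(s,t)=p(X(s,t))/p(X(0,0))$ is a polynomial. By a Schur complement, it divides $\det(I-sS_L-tS_R),$ where
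\begin{align*}
 S_L&=(C_\nu\otimes X_\nu)^*\,E_L\,(C_\nu\otimes X_\nu),\\
 S_R&=(C_{\nu+1}\otimes X_{\nu+1})\,E_R\,(C_{\nu+1}\otimes X_{\nu+1})^*,
\end{align*}
and $E_L,E_R\succ0$ depend only on $X(0,0).$ Put
\[
 c=-\partial_s\partial_t\log q\,(0,0).
\]
With the other entries fixed, $c$ is a hermitian form in $X_\nu$ that is invariant under right multiplication by unitaries. So it is a sum of copies of one form, evaluated on the columns of $X_\nu.$ The same is true for the rows of $X_{\nu+1}.$ Consequently $c$ is determined by its values at pairs $X_\nu=xe_1^*,$ $X_{\nu+1}=e_2y^*,$ where $e_1,e_2$ are standard basis vectors. For such a pair $S_LS_R=0.$ The determinant is then a polynomial in $s$ times a polynomial in $t.$ The same holds for its factor $q,$ and so $c=0.$ Thus $c=0$ for all $X_\nu$ and $X_{\nu+1}.$

Being a factor of $\det(I-sS_L-tS_R),$ the real polynomial $q$ has only real zeros on each real line through the origin, and $q(0,0)=1.$ The theorem of Helton and Vinnikov \cite{HV} says that such a polynomial equals $\det(I-sa-tb)$ for real symmetric matrices $a,b.$ The nonzero eigenvalues of $a$ and $b$ are eigenvalues of $S_L$ and $S_R,$ so $a,b\succeq0.$ Since $\tr(ab)=c=0,$ we get $ab=0.$ Hence $q(1,1)=q(1,0)q(0,1);$ that is,
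\begin{equation}\label{e:four}
 p(X)\,p(X(0,0))=p(X(1,0))\,p(X(0,1)).
\end{equation}

On the subspace where one entry $X_j$ vanishes, $\det L_A$ is a polynomial in the earlier entries times a polynomial in the later ones. So the same is true of $p.$ Applying this to the last three terms of \eqref{e:four} and cancelling proves \eqref{e:factor} for small $X,$ and hence for all $X.$
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:algebra}]
By Kadison's theorem \cite{Kad}, a linear isometry of $M_n(\C)$ has the form $UXU'$ or $UX^\tp U'$ with $U,U'$ unitary. So Lemma~\ref{l:diagonal} places $\fa$ inside $\mathfrak m=i\R^g\oplus\bigoplus_j(\fl_j\oplus\fr_j).$ The symmetries $W\circ X$ show that $\fa$ contains $\mathfrak k=i\R^g\oplus\fl_1\oplus\fr_g\oplus\bigoplus_\nu\fs_\nu.$ The $\mathfrak k$-module $\mathfrak m/\mathfrak k$ is the direct sum of the images of $\fr_1,\dots,\fr_{g-1},$ and these are irreducible and pairwise inequivalent. So $\fa$ is the sum of $\mathfrak k$ and some of the $\fr_\nu.$ Lemma~\ref{l:split} says which ones.
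\end{proof}

\section{Proof of Theorem~\ref{t:main}}

We use the following facts about a bounded convex circular domain $\Omega,$ from \cite{KU,BKU}. The orbit of $0$ under the automorphism group is $\Omega\cap E$ for a complex subspace $E.$ For each $b\in E$ there is a unique homogeneous quadratic map $q_b$ such that the vector field $\zeta_b=b-q_b$ is complete, and $q_b$ is conjugate linear in $b.$ For the matrix ball, $q_b(X)=Xb^*X.$ A biholomorphism between two such domains carries $0$ into the orbit of $0,$ and it is linear if it fixes $0.$

\subsection{The orbit of the origin}

\begin{proposition}\label{p:orbit}
The space $E$ is the sum of those $V_j$ for which $\{j\}$ is a block.
\end{proposition}

\begin{proof}
Such a $V_j$ lies in $E$ because the matrix ball is homogeneous. The $V_j$ are irreducible and pairwise inequivalent under $\fa,$ so the invariant subspace $E$ is a sum of some of them. Suppose $V_j\subseteq E.$ We show that $\Omega$ splits at $j$ if $j<g.$ The flip then shows that it splits at $j-1$ if $j>1.$

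Let $b=e_1e_1^*\in V_j.$ Uniqueness and conjugate linearity give $q_b(\gamma\cdot X)_k=\gamma_j\gamma_k\,q_b(X)_k$ for each coordinate rotation $\gamma.$ So $q_b(X)_j$ depends only on $X_j,$ and for $k\ne j$ we have $q_b(X)_k=\beta_k(X_j,X_k)$ with $\beta_k$ bilinear. In particular $\zeta_b$ is tangent to $V_j,$ and therefore $q_b(X)_j=X_jbX_j.$

The bracket $[\zeta_b,\zeta_{ib}]$ is complete, and it equals $2i\delta,$ where $\delta(X)=dq_b(X)b.$ Hence $i\delta\in\fa.$ Here
\[
 \delta(X)_j=bX_j+X_jb,\qquad\delta(X)_{j+1}=\beta_{j+1}(b,X_{j+1}).
\]
Suppose $\Omega$ does not split at $j.$ By Proposition~\ref{p:algebra}, there is a hermitian $S$ with
\[
 \beta_{j+1}(b,Z)=-bZ+ZS.
\]
Apply Lemma~\ref{l:test} to $\zeta_b,$ with $X_j=b$ and $X_{j+1}=e_2v^*.$ It gives $v^*Sv=0$ for all unit vectors $v,$ so $S=0.$ Consequently
\[
 X_j(t)=\tanh(t)\,b,\qquad X_{j+1}(t)=\tfrac12\cosh(t)\,b,
\]
with the other entries zero, is an integral curve of $\zeta_b.$ It starts in $\Omega$ and is unbounded. This contradicts completeness.
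\end{proof}

\subsection{The form of the map}
Let $f:\Omega\to\Omega'=\fP_B[m]$ be as in Theorem~\ref{t:main}, and use primes for the objects attached to $\Omega'.$ By Theorem~\ref{t:proper}, $f$ is biholomorphic. By Proposition~\ref{p:orbit}, $f(0)$ is supported on the blocks of length one. After composing with automorphisms of the corresponding matrix balls, we may assume $f(0)=0.$ Then $f$ is linear, and it conjugates $\fa$ onto $\fa'.$

The $V_j$ are the minimal $\fa$-invariant subspaces. So $f(V_j)=V'_{\sigma(j)}$ for a bijection $\sigma,$ and in particular $m=n$ and $h=g.$ By Kadison's theorem, $f|_{V_j}$ is either \emph{straight}, $X_j\mapsto U_jX_jU_j',$ or \emph{transposed}, $X_j\mapsto U_jX_j^\tp U_j'.$ A straight map takes left multiplications to left multiplications. A transposed map takes them to right multiplications.

By Proposition~\ref{p:algebra}, the simple ideals of $\fa$ that act on two of the $V_j$ are the $\fs_\nu$ for which $\Omega$ does not split at $\nu.$ Conjugation by $f$ takes each of them to an ideal $\fs'_\mu$ of the same kind. Comparing the sides on which these ideals act leaves two possibilities:
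\begin{enumerate}[(a)]
\item $\sigma(\nu)=\mu,$ $\sigma(\nu+1)=\mu+1,$ and $f$ is straight on $V_\nu$ and $V_{\nu+1};$
\item $\sigma(\nu)=\mu+1,$ $\sigma(\nu+1)=\mu,$ and $f$ is transposed on $V_\nu$ and $V_{\nu+1}.$
\end{enumerate}
The same applies to $f^{-1}.$ So $\sigma$ maps blocks onto blocks, and on each block of length at least two one alternative holds throughout. Composing with the flip of that block reduces (b) to (a).

In case (a), the element of $\fs_\nu$ given by $S$ is carried to
\[
 (Z_\mu,Z_{\mu+1})\mapsto\big(Z_\mu(U_\nu')^*SU_\nu',\ -U_{\nu+1}SU_{\nu+1}^*Z_{\mu+1}\big).
\]
This lies in $\fs'_\mu$ for every $S,$ so $U_\nu'U_{\nu+1}$ is a scalar. Proceeding from left to right, move a unimodular scalar from $U_{\nu+1}$ to $U_{\nu+1}'$ so that $U_{\nu+1}=(U'_\nu)^*.$ On this block $f$ now has the form $W\circ X.$ \qed

\subsection{Free automorphisms}\label{s:free}
We close by deducing \cite[Theorem~1.1]{McC}. Let $\varphi$ be a free automorphism of a hyper-Reinhardt $\fP_A.$ The set of indices at which $\fP_A[n]$ splits decreases with $n.$ So, for all large $n,$ it is the set of indices at which $\fP_A$ is a coordinate direct sum. Apply Theorem~\ref{t:main} to $\varphi$ at such a level $n\ge3.$

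A map $UXU'$ commutes with unitary similarity only if it is a scalar multiple of $X.$ A map $UX^\tp U'$ never does, because the standard representation of $SU(n)$ is not self-dual. An automorphism of the matrix ball that commutes with unitary similarity sends $0$ to a scalar, so it is a scalar M\"obius map composed with such a linear map. Hence, at level $n,$ and by taking direct sums at every level,
\[
 \varphi_j(X)=\mathfrak m_j(X_{\rho(j)}).
\]
Here $\rho$ permutes blocks of equal length and preserves the order within each block, and $\mathfrak m_j$ is an automorphism of the disc that is a rotation unless $\{j\}$ is a block. A block of length one is a distinguished polydisc summand in the sense of \cite{McC}, so the three assertions of that theorem follow.

\begin{thebibliography}{HKMV20}

\bibitem[Ale77]{Ale} H. Alexander, {\it Proper holomorphic mappings in $\C^n$,} Indiana Univ. Math. J. 26 (1977), 137--146.

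\bibitem[AM65]{AM} M. Artin and B. Mazur, {\it On periodic points,} Ann. of Math. 81 (1965), 82--99.

\bibitem[AHKM18]{AHKM} M. Augat, J. W. Helton, I. Klep and S. McCullough, {\it Bianalytic maps between free spectrahedra,} Math. Ann. 371 (2018), 883--959.

\bibitem[BR95]{BR} M. S. Baouendi and L. P. Rothschild, {\it Mappings of real algebraic hypersurfaces,} J. Amer. Math. Soc. 8 (1995), 997--1015.

\bibitem[Bar82]{Bar} D. Barrett, {\it Regularity of the Bergman projection on domains with transverse symmetries,} Math. Ann. 258 (1982), 441--446.

\bibitem[Bel82a]{BellK} S. Bell, {\it The Bergman kernel function and proper holomorphic mappings,} Trans. Amer. Math. Soc. 270 (1982), 685--691.

\bibitem[Bel82b]{BellC} S. Bell, {\it Proper holomorphic mappings between circular domains,} Comment. Math. Helv. 57 (1982), 532--538.

\bibitem[BM23]{BM} M. Ben Jemaa and S. McCullough, {\it Reinhardt free spectrahedra,} arXiv:2301.02746.

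\bibitem[BCR98]{BCR} J. Bochnak, M. Coste and M.-F. Roy, {\it Real algebraic geometry,} Springer, 1998.

\bibitem[BKU78]{BKU} R. Braun, W. Kaup and H. Upmeier, {\it On the automorphisms of circular and Reinhardt domains in complex Banach spaces,} Manuscripta Math. 25 (1978), 97--133.

\bibitem[HKM11]{HKM} J. W. Helton, I. Klep and S. McCullough, {\it Proper analytic free maps,} J. Funct. Anal. 260 (2011), 1476--1490.

\bibitem[HKMV20]{HKMV} J. W. Helton, I. Klep, S. McCullough and J. Vol\v{c}i\v{c}, {\it Bianalytic free maps between spectrahedra and spectraballs,} J. Funct. Anal. 278 (2020), 108472.

\bibitem[HV07]{HV} J. W. Helton and V. Vinnikov, {\it Linear matrix inequality representation of sets,} Comm. Pure Appl. Math. 60 (2007), 654--674.

\bibitem[Kad51]{Kad} R. Kadison, {\it Isometries of operator algebras,} Ann. of Math. 54 (1951), 325--338.

\bibitem[KU76]{KU} W. Kaup and H. Upmeier, {\it Banach spaces with biholomorphically equivalent unit balls are isomorphic,} Proc. Amer. Math. Soc. 58 (1976), 129--133.

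\bibitem[MT16]{MTi} J. McCarthy and R. Timoney, {\it Non-commutative automorphisms of bounded non-commutative domains,} Proc. Roy. Soc. Edinburgh Sect. A 146 (2016), 1037--1045.

\bibitem[McC21]{McC} S. McCullough, {\it Automorphisms of hyper-Reinhardt free spectrahedra,} arXiv:2107.11641.

\bibitem[MT22]{MTu} S. McCullough and N. Tuovila, {\it Reinhardt free spectrahedra,} Linear Algebra Appl. 640 (2022), 91--117.

\bibitem[Pal57]{Pal} R. Palais, {\it A global formulation of the Lie theory of transformation groups,} Mem. Amer. Math. Soc. 22 (1957).

\bibitem[Tu02]{Tu} Z.-H. Tu, {\it Rigidity of proper holomorphic mappings between equidimensional bounded symmetric domains,} Proc. Amer. Math. Soc. 130 (2002), 1035--1042.

\bibitem[TH82]{TH} A. E. Tumanov and G. M. Henkin, {\it Local characterization of analytic automorphisms of classical domains,} Dokl. Akad. Nauk SSSR 267 (1982), 796--799.

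\bibitem[Vig85]{Vig} J.-P. Vigu\'e, {\it Points fixes d'applications holomorphes dans un domaine born\'e convexe de $\C^n$,} Trans. Amer. Math. Soc. 289 (1985), 345--353.

\end{thebibliography}
\end{document}
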